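\documentclass{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\Large\bf SEPARATING THE ANOMALOUS COUPLINGS $\lambda_\gamma$ AND $\lambda_Z$
IN FOUR-BOSON PRODUCTION AT MULTI-TeV LEPTON COLLIDERS WITH UNPOLARIZED BEAMS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf ABSTRACT}\end{center}

\noindent
We study the reach of multi-TeV lepton colliders on the difference
$\xi=\lambda_\gamma-\lambda_Z$ of the anomalous quadrupole couplings, which
$W$-pair production measures well only with polarized beams. Gauge invariance
relates $\xi$ to the amplitudes for $\ell^+\ell^-\to W^+W^-Zh$ and $W^+W^-ZZ$.
We calculate their leading high-energy contributions in the Born approximation,
including the interference with the Standard Model. The anomalous rates grow as
$s^3$, against $s$ for $W$ pairs. With unpolarized beams, counting $W^+W^-Zh$
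events gives projected bounds $|\xi|<1.1\cdot10^{-5}$, $3.3\cdot10^{-6}$ and
$2.3\cdot10^{-7}$ at $10$, $14$ and $30$ TeV. These are at least 5, 8 and 26
times stronger than optimal observables can provide from semileptonic $W$ pairs.
The last one is beyond any measurement on $W$ pairs with the same beams. The
$W^+W^-ZZ$ channel gives bounds less than a factor two weaker, valid for any
dependence of the anomalous vertex on the Higgs field.

\section{Introduction}

In the Standard Model (SM) the gauge symmetry fixes the $WW\gamma$ and $WWZ$
vertices. A general test of this prediction should treat the two vertices as
independent, and should therefore be able to tell them apart. At a lepton
collider ($\ell=e,\mu$) the usual reaction for this purpose is
\begin{equation}
\ell^++\ell^-\to W^++W^-. \label{ww}
\end{equation}
The photon and the $Z$ contribute to it coherently, so that each beam helicity
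probes one combination of their couplings.

Likhoded, Pankov, Paver, Shevlyagin and Yushchenko [1] showed how longitudinal
beam polarization separates these combinations. For $\lambda_\gamma$ and
$\lambda_Z$ they found a long and narrow allowed region, using the cross
sections for transverse $W$'s. The full production and decay distribution [2]
contains more information, which the optimal observables of Diehl and Nachtmann
extract with the smallest statistical error [3]. This method has been applied to
all trilinear couplings with polarized beams [4], and it underlies the present
projections for future colliders [5]. With it the combination probed by
left-handed leptons is well measured. The weak direction is the right-handed
one, which at high energy is
\begin{equation}
\xi=\lambda_\gamma-\lambda_Z .
\end{equation}
Without polarization its effect lies under the much larger left-handed rate.

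There is also a limitation which no analysis of process (\ref{ww}) can remove.
For $\ell^-_R\ell^+_L$ beams the square of the anomalous amplitude gives the
cross section [1,2]
\begin{equation}
\sigma_2=\frac{\pi\alpha^2 s}{3M^4}\,\xi^2=\frac{s_W^4\,s}{3\pi v^4}\,\xi^2 ,
\label{s2}
\end{equation}
where $M=M_W$, $v=246.2$ GeV, and $s_W$, $c_W$, $t_W$ are the sine, cosine and
tangent of the mixing angle. As we shall see, an integrated luminosity $L$ gives
no sensitivity unless $L\sigma_2\geq1$. Hence the bound on $\xi$ improves at best
as $(Ls)^{-1/2}$.

A different behaviour is possible because $\xi$, taken alone, is not invariant
under $SU(2)_L$. The vertex must be accompanied by others containing Goldstone
bosons, and each of these can multiply the anomalous rate by a factor of order
\begin{equation}
\eta=\frac{s}{16\pi^2v^2}=\frac{s}{(3.09\ {\rm TeV})^2}.
\end{equation}
We therefore consider
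\begin{equation}
\ell^++\ell^-\to W^+W^-Zh,\qquad \ell^++\ell^-\to W^+W^-ZZ, \label{four}
\end{equation}
whose anomalous rates are proportional to $\eta^2\sigma_2$. Since the SM rates do
not grow, the bound on $\xi$ improves at least as $s^{-3/2}$ at fixed luminosity.

The idea of using a higher multiplicity is not new. Three-boson production was
proposed long ago as a test of the gauge vertices [6]. The use of Goldstone legs
to obtain a faster energy growth was developed for Higgs couplings in [7], and
has been applied to multi-boson production at muon colliders in [8,9]. Our
contribution is the calculation of processes (\ref{four}) for $\xi$, and the
demonstration that they go beyond the limits of process (\ref{ww}). We know of
no earlier study of these channels for this coupling.

In Section 2 we write the vertices in gauge invariant form and recall the
existing bounds. In Section 3 we derive the four-boson cross sections, the
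resulting constraints, and limits on what $W$ pairs can achieve. Section 4
contains the numerical comparison and a discussion of the assumptions. The
integrals are evaluated in the Appendix.

\section{$WWV$ vertices and their scalar partners}

For three field strengths let $(X,Y,Z)=X_\mu{}^\nu Y_\nu{}^\rho Z_\rho{}^\mu$,
which is totally antisymmetric. The quadrupole terms of the $C$ and $P$
conserving Lagrangian [2] are
\begin{equation}
{\cal L}_\lambda=-\frac{ie}{M^2}\Big(W^+,W^-,\lambda_\gamma A+\frac{c_W}{s_W}\lambda_Z Z\Big)
=-\frac{i}{M^2}\big(W^+,W^-,\,g\lambda_W W^3+e\,c_W\xi B\big),
\end{equation}
with $\lambda_W=s_W^2\lambda_\gamma+c_W^2\lambda_Z$. Throughout, $\lambda_\gamma$
and $\lambda_Z$ are real and independent, and the other trilinear couplings have
their SM values.

The $\lambda_W$ term belongs to the dimension-six operator
$\epsilon^{abc}(W^a,W^b,W^c)$, which contains no scalar field. The $\xi$ term
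needs the Higgs doublet $H=(\phi^+,(v+h+iz)/\sqrt2)$:
\begin{equation}
{\cal L}_\xi=\frac{e\,c_W\xi}{2M^2}\,F\Big(\frac{2H^\dagger H}{v^2}\Big)\,
\epsilon^{abc}N^a\,(W^b,W^c,B),\qquad N^a=-\frac{2H^\dagger\sigma^aH}{v^2}.
\label{op}
\end{equation}
Here $F$ is any smooth function with $F(1)=1$, and we set $f=F'(1)$. Two choices
are of special interest. For $F=1$, so that $f=0$, Eq.(\ref{op}) is the
dimension-eight operator which splits $\lambda_\gamma$ from $\lambda_Z$ in the SM
effective theory [10]. For $F(x)=1/x$, so that $f=-1$, it contains no Higgs boson
in the unitary gauge. This is the minimal gauge invariant completion of the
vertex used in [1]. We assume that there are no further anomalous interactions,
in particular no independent quartic ones.

We have $N^3=[(v+h)^2+z^2-2\phi^+\phi^-]/v^2$ and
$(N^1+iN^2)/\sqrt2=-2\phi^-(v+h+iz)/v^2$. Moreover, by antisymmetry,
$(W^\pm,W^3,B)=(W^\pm,Z,A)$. The terms with two scalars which contribute to
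(\ref{four}) are then
\begin{equation}
{\cal L}_\xi\supset-\frac{ie\,c_W\xi}{M^2v^2}\Big\{
\big[\,2\phi^-\big((1+2f)h+iz\big)(W^+,Z,A)-{\rm h.c.}\big]
+(1+f)\,z^2\,(W^+,W^-,B)\Big\}. \label{two}
\end{equation}
The $\phi z$ vertex does not depend on $F$. The $\phi h$ vertex has the same
modulus for $f=0$ and $f=-1$.

The present constraints on $\xi$ are weak. The fit to LHC diboson data in [10]
corresponds to $-0.03<\xi<0.014$ at 95\% C.L. For process (\ref{ww}) at $500$ GeV
with $500$ fb$^{-1}$ and all couplings free, optimal observables give
$\delta\lambda_\gamma=2.3\cdot10^{-3}$ and $\delta\lambda_Z=1.8\cdot10^{-3}$ with
unpolarized beams. These errors become three to four times smaller when both
beams are longitudinally polarized [4]. The muon collider projections in [5]
impose $\lambda_\gamma=\lambda_Z$. In order to compare at equal energy and
luminosity, we shall derive below lower limits on the errors which the same
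method would give for $\xi$.

\section{The processes $\ell^+\ell^-\to W^+W^-Zh$ and $W^+W^-ZZ$ without polarization}

We work in the Born approximation and at leading power in $M^2/s$. Longitudinal
bosons can then be replaced by $\phi^\pm$ and $z$ [11]. The leading anomalous
graphs are those in which the leptons annihilate into a neutral boson attached
to one of the vertices (\ref{two}). In any other graph the anomalous vertex has
fewer scalar legs, and the amplitude is smaller by at least one power of
$M/\sqrt s$. In particular, $\lambda_W$ does not enter at this order.

Let all momenta be outgoing. We denote by $a$ and $b$ the lepton legs of positive
and negative helicity, by $2$ and $3$ the transverse bosons, and by $1$ and $4$
the scalars. The virtual boson has field strength proportional to
$(Q_\mu J_\nu-Q_\nu J_\mu)/s$, where $Q$ is the total momentum and $J$ is the
lepton current. The product $(X,Y,Z)$ couples only fields of equal duality, so
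that bosons $2$ and $3$ have equal helicities. For positive helicities the
kinematical factor is
\begin{equation}
{\cal A}=\frac{e^2\xi}{M^2}\,\frac{[23]\,[2a]\,[3a]\,\langle ab\rangle}{s}.
\label{amp}
\end{equation}
When there are no scalars, $|{\cal A}|=e^2|\xi|\,s\sin\theta/2M^2$. This is the
known $\ell^-_R\ell^+_L$ amplitude for process (\ref{ww}), which fixes the
normalization. It arises from $B$ exchange, with lepton coupling $e/c_W$.

In the first term of (\ref{two}) the $Z$ is a final particle, so the exchanged
boson is the photon, with coupling $e$ to both lepton helicities. In the second
term it is $B$, with coupling $eY/c_W$, where $|Y|=1$ for $\ell_R$ and $1/2$ for
$\ell_L$. Up to phases,
\begin{gather}
{\cal A}(W_LW_TZ_Th)=\frac{2c_W(1+2f)}{v^2}\,{\cal A},\qquad
{\cal A}(W_LW_TZ_TZ_L)=\frac{2c_W}{v^2}\,{\cal A},\nonumber\\
{\cal A}(W_TW_TZ_LZ_L)=\frac{2Y(1+f)}{v^2}\,{\cal A}. \label{amps}
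\end{gather}

Let $x_i=2E_i/\sqrt s$ and $y=(p_2+p_3)^2/s$. The average of $|{\cal A}|^2$ over
the beam direction, divided by its two-body value, is $y(2x_2x_3-y)$. Its mean
over the four-body phase space is $1/15$ (see the Appendix). The ratio of the
massless phase-space volumes is $\Phi_4/\Phi_2=(s/16\pi^2)^2/12$. Thus a factor
$2/v^2$ in the amplitude turns $\sigma_2$ into $\eta^2\sigma_2/45$. Either $W$ can
be the longitudinal one in the first two amplitudes of (\ref{amps}), while the
third has two identical particles. For a given beam helicity the three cross
sections are therefore
\begin{equation}
\frac{2c_W^2}{45}(1+2f)^2\eta^2\sigma_2,\qquad
\frac{2c_W^2}{45}\,\eta^2\sigma_2,\qquad
\frac{Y^2}{90}(1+f)^2\eta^2\sigma_2 .
\end{equation}
The first two are the same for $\ell^-_L\ell^+_R$ and $\ell^-_R\ell^+_L$. This is
why beam polarization is not needed.

The SM also produces these helicity states, so the rule which suppresses the
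interference in process (\ref{ww}) [12] does not apply here. The interference is
calculated in the Appendix. Including it, and averaging over the beam
helicities, we obtain
\begin{align}
\sigma(W^+W^-Zh)&=\sigma^{SM}+\hat\sigma\,\big(\xi_h^2+\rho_1\xi_h\big),\label{zh}\\
\sigma(W^+W^-ZZ)&=\sigma^{SM}+\hat\sigma\,\Big[\xi^2+\rho_2\xi
+\frac{5}{32c_W^2}\big(\xi_z^2+\rho_3\xi_z\big)\Big].\label{zz}
\end{align}
Here $\xi_h=(1+2f)\xi$, $\xi_z=(1+f)\xi$, and
\begin{equation}
\hat\sigma=\frac{c_W^2s_W^4\,s^3}{34560\,\pi^5v^8}
=1.05\cdot10^{8}\ {\rm fb}\,\Big(\frac{\sqrt s}{10\ {\rm TeV}}\Big)^6 .
\label{shat}
\end{equation}
We use $s_W^2=0.223$ and $M=80.38$ GeV. The interference coefficients satisfy
\begin{equation}
|\rho_{1,2}|\leq\rho\equiv\frac{15(5-6s_W^2)}{c_W^4}\,\frac{M^4}{s^2}
\simeq91\,\frac{M^4}{s^2},\qquad |\rho_3|<97\,\frac{M^4}{s^2}. \label{rho}
\end{equation}

To derive bounds we need a criterion which can be applied to both reactions. We
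regard a value of the couplings as excluded if some weighted sum over the events
has a mean which differs from the SM one by at least two standard deviations.
The larger of the standard deviations under the two hypotheses is used. This
corresponds to about 95\% C.L., and for simple counting it is the criterion
adopted for transverse $W$'s in [1]. With efficiency $\varepsilon$ and
$B=\varepsilon L\sigma^{SM}$ background events, it requires an excess of at least
\begin{equation}
S=2+2\sqrt{B+1}
\end{equation}
events. Taking the unfavourable sign of the interference in (\ref{zh}), we find
\begin{equation}
|\xi|<\frac{\rho}{2}+\sqrt{\frac{\rho^2}{4}+\frac{S}{\varepsilon L\hat\sigma}}\ .
\label{bound}
\end{equation}
For $W^+W^-Zh$ this holds with $f=0$ or $f=-1$, and in general it bounds
$|\xi_h|$. In (\ref{zz}) the term containing $\xi_z$ cannot be smaller than
$-5\rho_3^2/128c_W^2>-(22M^4/s^2)^2$, whatever the value of $f$. Hence
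$W^+W^-ZZ$ gives the bound (\ref{bound}) {\it for every} $F$, once the
numerically negligible quantity $(22M^4/s^2)^2$ is added under the root.

We now turn to what process (\ref{ww}) can achieve. For longitudinal
polarizations $P_1$ of $\ell^-$ and $P_2$ of $\ell^+$, the two helicity states
have weights $w_R=(1+P_1)(1-P_2)/4$ and $w_L=(1-P_1)(1+P_2)/4$. The left-handed
amplitude depends on $\lambda_Z+2s_W^2\xi$, and so it keeps its SM value along
the line
\begin{equation}
\lambda_\gamma=(1-2s_W^2)\,\xi,\qquad \lambda_Z=-2s_W^2\,\xi. \label{line}
\end{equation}
Any bound on $\xi$ must exclude points of this line. Let $\mu_1$ be the density
of events at such a point and $\mu_0$ the SM density. For an event weight $O$,
the shift of the mean is $\int O(\mu_1-\mu_0)$, and the variances are
$V_i=\int O^2\mu_i$.

A first limit follows from the argument of statistical distance in quantum
estimation [13]. Let $\Psi$ be the state of the produced pair, purified over the
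beam spins and normalized to the number of events. Any measurement gives
$\mu(x)=\|K_x\Psi\|^2$ for some operators with $\int K_x^\dagger K_x\leq1$. The
triangle inequality then implies
$$
\int(\sqrt{\mu_1}-\sqrt{\mu_0})^2\leq\|\Psi_1-\Psi_0\|^2=w_RL\sigma_2 .
$$
Factorizing $\mu_1-\mu_0$ and using the Schwarz inequality, we get
$$
\Big|\int O(\mu_1-\mu_0)\Big|\leq\big(\sqrt{V_0}+\sqrt{V_1}\big)\sqrt{w_RL\sigma_2}.
$$
Exclusion therefore requires
\begin{equation}
w_RL\sigma_2\geq1 . \label{abs}
\end{equation}
This covers all decay channels, perfect flavour identification, transverse beam
polarization, and even a direct measurement of the $W$ spins.

A much stronger limit applies to the sample used in [4]. It consists of
semileptonic events with $e$ or $\mu$, for which $\varepsilon=8/27$, with all
five angles measured but no jet charge. By the Schwarz inequality, exclusion
requires
$$
\Delta^2\equiv\int\frac{(\mu_1-\mu_0)^2}{\mu_0}\geq4 .
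$$
Put $X=\varepsilon L\sigma_2$ and $\sigma_*=3g^4/128\pi s$. We show in the
Appendix that, for longitudinal polarization,
\begin{equation}
\Delta^2\leq\sqrt{\frac{w_R^3}{w_L}}\,
\Big(0.0312\,X+20.6\,\frac{X^2}{\varepsilon L\sigma_*}\Big). \label{semi}
\end{equation}
The optimal-observable errors of [4,5] are obtained by keeping the terms of
$\mu_1$ linear in the couplings. The corresponding $\Delta^2_{\rm lin}$ is bounded
by the first term of (\ref{semi}), and also by
\begin{equation}
\Delta^2_{\rm lin}\leq \frac{w_RX}{4}. \label{lin}
\end{equation}
The complete Eq.(\ref{semi}) also covers the nonlinear extension of the method
[3], and any event weight obtained by machine learning.

As a check, the first term of (\ref{semi}), extrapolated to $500$ GeV and
$500$ fb$^{-1}$ without polarization, gives
$\delta\lambda_\gamma\geq1.4\cdot10^{-3}$. This is consistent with the value
$2.3\cdot10^{-3}$ of [4].

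\section{Discussion and concluding remarks}

For the numerical comparison we take $\sqrt s=10$, $14$ and $30$ TeV, with
$L=10$, $20$ and $90$ ab$^{-1}$ respectively. We use $\varepsilon=8/27$ for the
four-boson channels as well, for both signal and background. This is below the
fraction of reconstructible decays. For instance, $h\to b\bar b$, a $Z$ decaying
to jets, $e^+e^-$ or $\mu^+\mu^-$, and a hadronic or semileptonic $W$ pair have a
combined branching ratio of $0.33$.

The only further input is the SM rate. The inclusive Born cross sections for
unpolarized annihilation at $3$ TeV are [14]
\begin{equation}
\sigma^{SM}(W^+W^-Zh)=0.08754\ {\rm fb},\qquad
\sigma^{SM}(W^+W^-ZZ)=1.209\ {\rm fb}.
\end{equation}
Such cross sections fall at higher energies [8,15]. We nevertheless keep these
values unchanged, and we apply no cut against the forward and soft
configurations of the background. Both choices weaken our bounds. At the three
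energies this gives $B=259$, $519$, $2334$ for $W^+W^-Zh$, and $B=3582$, $7164$,
$32240$ for $W^+W^-ZZ$. The results are in Table 1.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
$\sqrt s$ (TeV) & 10 & 14 & 30\\
\hline
\multicolumn{4}{|l|}{\it Bounds from four bosons, unpolarized beams, Eq.(\ref{bound})}\\
\hline
$W^+W^-Zh$, $f=0$ or $-1$ & 10.7 & 3.3 & 0.23\\
$W^+W^-ZZ$, any $F$ & 20 & 6.1 & 0.43\\
\hline
\multicolumn{4}{|l|}{\it Limits on the reach of $W$ pairs}\\
\hline
semileptonic, optimal observables, unpolarized & 55 & 28 & 6.1\\
semileptonic, any weights, unpolarized & 24 & 12 & 2.7\\
semileptonic, optimal observables, $P_1=-P_2=0.8$ & 10.9 & 5.5 & 1.2\\
any measurement, unpolarized & 2.6 & 1.3 & 0.29\\
\hline
\end{tabular}
\caption{Values of $|\lambda_\gamma-\lambda_Z|$ in units of $10^{-6}$. The upper
rows are projected bounds at two standard deviations. The lower rows are values
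below which $W$ pairs cannot exclude. They follow, in order, from the first term
of Eq.(\ref{semi}), the whole of Eq.(\ref{semi}), Eq.(\ref{lin}) and
Eq.(\ref{abs}).}
\end{table}

With unpolarized beams, $W^+W^-Zh$ improves on the optimal observables by factors
of at least $5$, $8$ and $26$. If the $W$-pair analysis also exploits the
quadratic terms, the factors are at least $2.2$, $3.6$ and $11$. At $10$ TeV the
unpolarized four-boson bound matches the limit for optimal observables with the
beam polarizations of [1] and all the luminosity spent on $\ell^-_R\ell^+_L$. At
higher energies it is stronger. At $30$ TeV it lies below the limit (\ref{abs}),
which no analysis of unpolarized $W$-pair production can pass. The $W^+W^-ZZ$
bound needs no assumption on $F$, and still gains factors of at least $2.7$,
$4.5$ and $14$ over the unpolarized optimal observables.

The gain is confined to high energies and to $\xi$. For a luminosity growing as
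$s$, the $W^+W^-Zh$ bound passes the first $W$-pair limit of Table 1 near $4$ TeV,
and the second near $6$ TeV. We obtain no improvement at the energies of
$0.5$--$1$ TeV considered in [1]. The left-handed combination of $\lambda_\gamma$
and $\lambda_Z$, and the couplings $k_V$, must still be taken from $W$ pairs.

To allow for systematic effects, we can add an uncertainty of 2\% on the
background, as in [1], by replacing $B$ with $B+(0.02B)^2$. The three $W^+W^-Zh$
bounds then increase by 2\%, 5\% and 18\%, and the last one remains below the
limit (\ref{abs}). The $W^+W^-ZZ$ bounds increase by 25\%, 40\% and 93\%. Boson
fusion events can be rejected by requiring a total mass close to $\sqrt s$ [8].
We have made no detector simulation, and misidentified bosons are not included.
However, the statistical bound depends on the background only through its fourth
root, so that a tenfold increase costs less than a factor $1.8$.

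We have not computed the power corrections. We expect the largest to come from
graphs in which the anomalous vertex has no scalar leg. Along the line
(\ref{line}) they should change the SM amplitudes by a relative amount of order
$s_W^2\xi s/M^2$, which is 3--4\% at the $10$ TeV bound. As a rough estimate,
completely destructive interference of this size would weaken that bound by
about 30\%.

The $10$ TeV bound corresponds to a coefficient
$e\,c_W\xi/M^2v^2\simeq(3.4\ {\rm TeV})^{-4}$ for the dimension-eight operator.
Its interpretation with a cutoff above $\sqrt s$ thus requires strongly coupled
new physics. The same condition applies, more severely, to the weaker bounds
from $W$ pairs.

Finally, electroweak corrections are large for all these reactions at multi-TeV
energies [14]. Both sides of our comparison are at the Born level, and an
analysis of data would need resummed predictions for the signal and for the SM
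rate.

\section*{Appendix}

We first evaluate the phase-space average used for the quadratic terms. Averaging
over the beam direction gives
$\langle(2p_a\cdot p_2)(2p_a\cdot p_3)\rangle=s^2(2x_2x_3-y)/6$. Write
$P=p_2+p_3$ and $P^0\pm|\vec P|=\sqrt s\,\alpha_\pm$, with $0<\alpha_\pm<1$. The
two-body phase spaces of the pairs $(23)$ and $(14)$ are constant. The density of
$\alpha_\pm$ therefore comes from $d^4P$ alone, and equals
$6(\alpha_+-\alpha_-)^2$. We have $y=\alpha_+\alpha_-$, and isotropy in the rest
frame of $P$ gives $\langle x_2x_3\rangle=[(\alpha_++\alpha_-)^2+2y]/6$. Hence
\begin{equation}
\langle y(2x_2x_3-y)\rangle
=2\int_0^1\!\!\int_0^1\alpha_+\alpha_-(\alpha_+-\alpha_-)(\alpha_+^3-\alpha_-^3)\,
d\alpha_+d\alpha_-=\frac1{15}.
\end{equation}

Next we consider the interference. The SM amplitudes with two scalars and two
bosons of positive helicity are maximally helicity violating, and have the
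following factorized form [16]. The amplitude for the scalar pair alone is $2GK$,
with $K=\langle b1\rangle\langle b4\rangle/\langle ab\rangle\langle14\rangle$. The
coupling $G$ is $G_0$ for neutral scalars and $G_+$ for charged ones:
$$
\ell_L:\quad G_0=\tfrac14(g^2-g'^2),\quad G_+=-\tfrac14(g^2+g'^2);
\qquad \ell_R:\quad G_0=G_+=\tfrac12g'^2 .
$$
Each further boson $k$ of positive helicity multiplies the amplitude by
$\sqrt2\sum_it_i\langle ia\rangle/\langle ik\rangle\langle ka\rangle$, where $t_i$
is its coupling matrix acting on leg $i$.

Introduce $\zeta_i=\langle bi\rangle/\langle ai\rangle$ and
$\zeta_{ij}=\zeta_i-\zeta_j$, so that $\zeta_b=0$. Up to signs,
$K=\zeta_1\zeta_4/\zeta_{14}$, and the emission factor becomes
$\sqrt2\,\langle ab\rangle\langle ak\rangle^{-2}\sum_{i\neq a}t_i/\zeta_{ki}$. The
spinor prefactors cancel against those of ${\cal A}^*$ in Eq.(\ref{amp}). For the
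state $\phi^-(1)W^+(2)Z(3)h(4)$, the product of the conjugate anomalous amplitude
with the SM one is then, up to a constant phase,
\begin{equation}
\frac{16e^2\xi_h}{v^4}\,\zeta_{23}K
\Big(\frac{C_1}{\zeta_{21}}+\frac{C_4}{\zeta_{24}}+\frac{C_b}{\zeta_2}\Big)
\Big(\frac{q_1}{\zeta_{31}}+\frac{q_4}{\zeta_{34}}+\frac{q_2}{\zeta_{32}}
+\frac{q_b}{\zeta_3}\Big). \label{prod}
\end{equation}
The first bracket describes the emission of the $W^+$, with $C_1=-G_0$, $C_4=G_+$
and $C_b=G_0-G_+$. The second describes that of the $Z$, with charges
$T_3-Qs_W^2$:
$$
q_1=s_W^2-\tfrac12,\qquad q_4=-\tfrac12,\qquad q_2=c_W^2,\qquad
q_b=s_W^2-\tfrac12\ \ (\ell_L),\quad q_b=-s_W^2\ \ (\ell_R).
$$
For $\phi^+W^-Zh$ the charges $q_1$, $q_2$, $q_4$ change sign. The $C_b$ term is
then absent, because the $W^-$ is emitted from leg $a$.

The poles of (\ref{prod}) are integrable, and the phase space is symmetric under
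permutations of $1,2,3,4$. This symmetry is enough to find the average. Define
$$
R_k=K\Big(\frac1{\zeta_{k1}}-\frac1{\zeta_{k4}}\Big)
=\frac{\zeta_1\zeta_4}{\zeta_{k1}\zeta_{k4}} .
$$
$R_2$ is the Lagrange polynomial of the node $\zeta_2$ for interpolation at
$\zeta_1,\zeta_2,\zeta_4$, evaluated at zero. Symmetrization in these three labels
therefore replaces $R_2$ by $1/3$, and $\zeta_2R_2$ by $0$. Exchange of two labels
gives $\langle\zeta_3/\zeta_{3i}\rangle=1/2$. Using also
$\zeta_{23}(1/\zeta_{31}+1/\zeta_{34})=1+\zeta_{23}\sum_{i\neq3}1/\zeta_{3i}$, we
obtain
\begin{equation}
\langle R_2\rangle=\frac13,\qquad
\Big\langle\frac{\zeta_{23}R_2}{\zeta_3}\Big\rangle=-\frac13,\qquad
\Big\langle\zeta_{23}R_2\Big(\frac1{\zeta_{31}}+\frac1{\zeta_{34}}\Big)\Big\rangle
=\frac13-\frac12=-\frac16 . \label{avs}
\end{equation}

Put $C_\pm=(C_1\pm C_4)/2$ and $q_\pm=(q_1\pm q_4)/2$. Since $K$ is odd under
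$1\leftrightarrow4$, only terms with exactly one of $C_-$ and $q_-$ survive. Those
with $q_-$ reduce to (\ref{avs}) after the exchange $2\leftrightarrow3$. The
average of (\ref{prod}), without its prefactor, is
\begin{equation}
T=-C_-\Big(\frac{q_+}6+\frac{q_2+q_b}3\Big)+q_-\Big(\frac{C_+}6+\frac{C_b}3\Big).
\end{equation}
In units of $e^2/24c_W^2$ its values are
\begin{center}
\begin{tabular}{c|cc}
 & $\phi^-W^+$ & $\phi^+W^-$\\ \hline
$\ell_L$ & $1-2s_W^2$ & $3-4s_W^2$\\
$\ell_R$ & $3-7s_W^2$ & $-3-s_W^2$
\end{tabular}
\end{center}
The states with negative helicities are the $CP$ conjugates of these and give a
factor two. With the flux factor $1/2s$ and $\Phi_4/v^4=\eta^2/96\pi$, each entry
contributes at most $\eta^2e^2|\xi_hT|/3\pi s$ to the cross section for its beam
helicity. The moduli of the four entries add up to $10-12s_W^2$. Averaging over
the beams and dividing by $\hat\sigma$ gives the bound on $\rho_1$ in
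(\ref{rho}). Replacing $h$ by $z$ changes only phases, which gives the same bound
on $\rho_2$.

For $z(1)W^+(2)W^-(3)z(4)$, the factor $\xi_h$ in (\ref{prod}) becomes $Y\xi_z$,
and the two brackets are replaced by
$$
\frac1{\zeta_{24}}\Big(\frac{G_0}{\zeta_{34}}-\frac{G_+}{\zeta_{31}}\Big)
+\frac{G_0}{\zeta_{23}}\Big(\frac1{\zeta_{31}}-\frac1{\zeta_{34}}+\frac{\tau}{\zeta_3}\Big)
-\frac1{\zeta_2}\Big(\frac{G_0-G_+}{\zeta_{31}}+\frac{\tau G_0}{\zeta_3}\Big),
$$
symmetrized in $1$ and $4$. Here $\tau=-1$ for $\ell_L$ and $\tau=0$ for $\ell_R$.
The three terms describe emission of the $W^+$ from legs $4$, $3$ and $b$, and
their residues in $\zeta_2$ add up to zero, as they must. After multiplication by
$\zeta_{23}K$, Eq.(\ref{avs}) gives their averages as $-G_+/12$, $G_0/3$ and
$-(G_0-G_+)/6$. The sum is $T=G_0/6+G_+/12$. Including the factor $1/2$ for
identical particles, we find
$$
|\rho_3|\leq\frac{576}{e^2}\Big(\frac{g'^2}{8}+\frac{|g^2-3g'^2|}{96}\Big)
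\frac{M^4}{s^2}<97\,\frac{M^4}{s^2}.
$$

It remains to derive Eqs.(\ref{semi}) and (\ref{lin}). Let $x=\cos\theta$ be the
production cosine. Let $c_i$ and $s_i$ be the cosines and sines of the two polar
decay angles, and $\psi_\pm$ the sum and the difference of the decay azimuths.
Along the line (\ref{line}), and at high energy, the amplitudes of [2] including
the decays are, in units of $\frac34g^2\sin\theta$,
\begin{align}
{\cal M}_L&=\tfrac12\Big[\frac{1+x}{1-x}(1+c_1)(1+c_2)e^{-i\psi_+}
-(1-c_1)(1-c_2)e^{i\psi_+}\Big]\pm\frac{s_1s_2}{2c_W^2},\nonumber\\
{\cal M}_R&=\pm t_W^2s_1s_2+\frac{\hat\xi}2\Big[(1-c_1)(1+c_2)e^{i\psi_-}
+(1+c_1)(1-c_2)e^{-i\psi_-}\Big],
\end{align}
with $\hat\xi=s_W^2\xi s/M^2$. The signs $\pm$ will not matter. The event density
is $\varepsilon L\sigma_*(w_L|{\cal M}_L|^2+w_R|{\cal M}_R|^2)$, with respect to
the weight $\frac34(1-x^2)dx$ and the normalized uniform measure for the decay
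angles. In this notation $X=\frac89\varepsilon L\sigma_*\hat\xi^2$.

Suppose that the $W^+$ decays into jets; the other case follows by $CP$. Without
jet charge, the density is averaged over $c_2\to-c_2$,
$\psi_\pm\to\psi_\pm+\pi$. This removes the interference between the parts of
each amplitude which are even and odd under the exchange. The odd part of
${\cal M}_L$ has imaginary part $-A\sin\psi_+$, with $A=(1+xc_1)/(1-x)$.
Therefore
\begin{align}
\mu_0&\geq\varepsilon L\sigma_*\,w_L\big(A^2\sin^2\psi_++m^2\big),
\qquad m=\sqrt{w_R/w_L}\;t_W^2s_1s_2,\label{mu0}\\
\mu_1-\mu_0&=\varepsilon L\sigma_*\,w_R
\big(\mp2\hat\xi\,t_W^2s_1s_2c_1c_2\cos\psi_-+\hat\xi^2D\big),\label{mu1}
\end{align}
where $D=\frac12[(1+c_1^2)(1+c_2^2)+s_1^2s_2^2\cos2\psi_-]$.

Keeping only $m^2$ in (\ref{mu0}) and only the linear term in (\ref{mu1}), we get
$\Delta^2_{\rm lin}\leq\frac29w_R\varepsilon L\sigma_*\hat\xi^2$, which is
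Eq.(\ref{lin}).

For Eq.(\ref{semi}), the average of $(A^2\sin^2\psi_++m^2)^{-1}$ over $\psi_+$ is
$1/(m\sqrt{A^2+m^2})\leq1/(mA)$. The product of the two terms of (\ref{mu1})
averages to zero over $\psi_-$. All the remaining factors are even in $c_1$, so
that the average of $1/A$ over $x$ may be replaced by
$$
\frac34\int_{-1}^1\frac{1-x^2}{1-x^2c_1^2}\,dx\leq1+\frac{c_1^2}2 .
$$
The inequality holds because the left side is convex in $c_1^2$ and takes the
values $1$ and $3/2$ at the ends of the range. The remaining averages are
elementary:
\begin{gather*}
\big\langle s_1s_2c_1^2c_2^2\,(1+\tfrac12c_1^2)\big\rangle
=\frac{5\pi}{64}\cdot\frac{\pi}{16},\\
\Big\langle\frac{D^2}{s_1s_2}\,(1+\tfrac12c_1^2)\Big\rangle
=\frac{\pi^2}{16}\Big(\frac{101}{32}\cdot\frac{19}8
+\frac12\cdot\frac{13}{32}\cdot\frac38\Big)=\frac{3877\pi^2}{8192}.
\end{gather*}
Collecting the factors,
\begin{equation}
\Delta^2\leq\sqrt{\frac{w_R^3}{w_L}}\,\Big(\frac{45\pi^2t_W^2}{4096}\,X
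+\frac{81}{64t_W^2}\,\frac{3877\pi^2}{8192}\,\frac{X^2}{\varepsilon L\sigma_*}\Big).
\end{equation}
With $t_W^2=0.287$ this is Eq.(\ref{semi}).

\section*{References}

\begin{enumerate}
\item[{[1]}] A.A. Likhoded, A.A. Pankov, N. Paver, M.V. Shevlyagin and
O.P. Yushchenko, preprint IC/93/288, UTS-DFT-93-22 (1993).
\item[{[2]}] K. Hagiwara, R.D. Peccei, D. Zeppenfeld and K. Hikasa,
Nucl. Phys. B282 (1987) 253.
\item[{[3]}] M. Diehl and O. Nachtmann, Z. Phys. C62 (1994) 397; hep-ph/9702208.
\item[{[4]}] M. Diehl, O. Nachtmann and F. Nagel, hep-ph/0209229; hep-ph/0306247.
\item[{[5]}] J. de Blas et al., arXiv:2206.08326. For machine-learning versions
of the method see S. Chai, J. Gu and L. Li, arXiv:2401.02474.
\item[{[6]}] C. Grosse-Knetter and D. Schildknecht, hep-ph/9207277.
\item[{[7]}] B. Henning, D. Lombardo, M. Riembau and F. Riva, arXiv:1812.09299.
\item[{[8]}] T. Han et al., arXiv:2108.05362; E. Celada et al., arXiv:2312.13082.
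\item[{[9]}] D. Buttazzo, K. Chaudhary, R. Franceschini and A. Korajac,
arXiv:2610.18703.
\item[{[10]}] T. Corbett, J. Desai, O.J.P. \'Eboli, M.C. Gonzalez-Garcia,
M. Martines and P. Reimitz, arXiv:2304.03305. The operator basis is that of
C.W. Murphy, arXiv:2005.00059.
\item[{[11]}] J.M. Cornwall, D.N. Levin and G. Tiktopoulos, Phys. Rev. D10 (1974)
1145; M.S. Chanowitz and M.K. Gaillard, Nucl. Phys. B261 (1985) 379.
\item[{[12]}] A. Azatov, R. Contino, C.S. Machado and F. Riva, arXiv:1607.05236.
\item[{[13]}] W.K. Wootters, Phys. Rev. D23 (1981) 357; S.L. Braunstein and
C.M. Caves, Phys. Rev. Lett. 72 (1994) 3439. For colliders see T. Ai, Q. Bi,
Y. He, J. Liu and X.-P. Wang, arXiv:2506.10673.
\item[{[14]}] P.M. Bredt, W. Kilian, J. Reuter and P. Stienemeier,
arXiv:2208.09438, Table 1.
\item[{[15]}] A. Costantini et al., arXiv:2005.10289.
\item[{[16]}] S.J. Parke and T.R. Taylor, Phys. Rev. Lett. 56 (1986) 2459;
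M.L. Mangano and S.J. Parke, Phys. Rep. 200 (1991) 301.
\end{enumerate}

\end{document}
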